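# A short proof of torpid mixing for the six-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu's theorem states that Glauber dynamics and the directed-loop algorithm for the six-vertex model mix exponentially slowly when $c\ge 2.639\max(a,b)$, with free or periodic boundary conditions. We give one short, self-contained proof for both chains and both boundary conditions. A pigeonhole argument replaces the analysis of fault lines, and an inequality for four real numbers replaces the enumeration of self-avoiding walks. The constant improves to $1+\sqrt2$. We also give a brief proof of Liu's ferroelectric theorem.

## 1. Results

### The model

Cut $[0,n]^2$ into unit *tiles*. Put a vertex at the centre of each tile, joined by four half-edges to the midpoints of its sides. For periodic boundary conditions, identify opposite sides of the square. For free boundary conditions, complete each half-edge that reaches the boundary with an *outer* half-edge.

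A *state* orients all half-edges so that two point in and two point out at each of the $n^2$ vertices. An edge whose halves point in opposite directions is a *defect*. Given $a,b,c>0$, a vertex has weight

- $a$ if its arrows all point up or right, or all point down or left;
- $b$ if they all point down or right, or all point up or left;
- $c$ otherwise.

The weight of a state is the product of its vertex weights.

*Glauber dynamics* runs on the defect-free states, and a move reverses the edges around one face. The *directed-loop algorithm* [CLL, Liu] runs on the states with no defect or with two defects of opposite kinds. A move reverses two half-edges at one vertex, or two outer half-edges.

Both chains are *local*, by which we mean:

1. The state space contains all defect-free states, contains only states with at most two defects, and is closed under reversing all arrows.
2. The distribution $\pi$ proportional to the weights is stationary.
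3. The tiles changed by any one move lie in a $2\times2$ block.

Let $t_{\rm mix}$ be the worst-case time to come within total variation distance $1/4$ of $\pi$.

**Theorem 1 (antiferroelectric phase).** *Suppose that*
$$\rho:=(1+\sqrt2)\,\frac{\max(a,b)}{c}<1 .$$
*Take free boundary conditions, or periodic boundary conditions with $n$ even. Then every local chain has $t_{\rm mix}=\Omega(n^{-8}\rho^{-n/8})$.*

**Theorem 2 (ferroelectric phase).** *If $a>b+c$ and $n\ge2$, the directed-loop algorithm with periodic boundary conditions has*
$$t_{\rm mix}\ge\frac1{8n^2}\Big(\frac a{b+c}\Big)^{n-1}.$$
*The same holds with $a$ and $b$ exchanged.*

Since $1+\sqrt2<2.639$, these give Theorems 1.2 and 1.1 of [Liu]. The torus in Theorem 1 has even side, as it does in Liu's argument. On an odd torus the two antiferroelectric ground states do not exist, and neither proof treats that case.

### Earlier proofs

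Liu proves the antiferroelectric theorem for Glauber dynamics with free boundary. He uses three topological lemmas on crosses, fault lines and almost fault lines, followed by a Peierls argument. The directed-loop and periodic cases need further modifications, which his paper only sketches.

That argument also needs the bound $\mu<2.639$ for the connective constant of $\mathbb Z^2$. The value $2.638158\ldots$ quoted for this purpose is a numerical estimate. The best rigorous upper bound I know is $2.662343$, which comes from a computation with over $4\cdot10^8$ automaton states [Cou].

Fahrbach and Randall [FR] keep the fault lines and count weighted non-backtracking walks instead. They treat Glauber dynamics with free boundary when $ac+bc+3ab<c^2$. At $a=b$ this requires $c>3a$, so it does not contain Liu's theorem. Glazman and Peled [GP] prove equilibrium order for all $c>a+b$, using deep results on the random-cluster model. None of these results is used here.

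### What is new

The proof of Theorem 1 has three features.

- It treats all four combinations of chain and boundary condition at once.
- Its bottleneck comes from one pigeonhole argument on five strips (Lemma 3).
- It counts no walks and needs no numerical input. The constant comes from the Cauchy–Schwarz inequality.

The range of parameters is also new. Section 7 extends it to $ac+bc+ab<c^2$, which strictly contains the regions of both [Liu] and [FR]. The proof of Theorem 2 is a condensed form of Liu's.

Several ideas are borrowed. The walls of Section 2 are those of [BKW, Liu], and the use of crossings to build a bottleneck follows [Ran]. Viewing the walls as those of two interacting Ising models is standard; see [GP]. Lemma 4 is a form of the coupling between even subgraphs and the random-cluster model [GJ].

Lemma 5 is a version of the classical decay of high-temperature planar Ising correlations. Its signed sums are Kadanoff–Ceva correlators [KC], and inequality (2) is a real form of the Kac–Ward norm bound of [KLM, Lis1, Lis2]. We prove the lemma directly, without determinants or cited correlation inequalities.

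### The bottleneck bound

Suppose that $0<\pi(S)\le1/2$ and that every move out of $S$ lands in a set $B$. Then
$$t_{\rm mix}\ge\frac{\pi(S)}{4\pi(B)}. \tag{1}$$
To see this standard bound, start the chain from $\pi(\cdot\mid S)$. Its law is at most $\pi/\pi(S)$ at all times, so it leaves $S$ within $t$ steps with probability at most $t\,\pi(B)/\pi(S)$. At time $t_{\rm mix}$ it is outside $S$ with probability at least $1/4$.

## 2. Walls

In Sections 2–5 we scale the weights so that $c=1$.

There are two *ground states*, the defect-free states in which every vertex has weight $c$. Fix one. The diagonals of a tile cut it into four triangles, one for each half-edge. Given a state, paint a triangle green if its half-edge agrees with the fixed ground state, and red otherwise. The six vertex types become:

- the two monochrome tiles, of weight $1$;
- the two tiles split into a green half and a red half by the rising diagonal, of weight $a$;
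- the two tiles split in this way by the falling diagonal, of weight $b$.

Call a splitting diagonal a *wall*. The colour changes exactly across walls and across tile sides that carry a defect.

Label the *corners* (the integer points) black and white, as on a chessboard. Each tile has a black diagonal, joining its black corners, and a white diagonal. The walls of a state form a *noncrossing pair* $(\eta,\eta')$: a set of black diagonals and a set of white diagonals, with no two in the same tile. The weight of the state is $x^\eta x^{\eta'}$, where $x^\eta=\prod_{e\in\eta}x_e$ and $x_e$ is $a$ or $b$ according to the slope of $e$.

For a set $\eta$ of diagonals, let $\partial\eta$ be the vector over $\mathbb F_2$ listing the parity of its degree at each interior corner. On the torus all corners are interior, and we append two more entries: the parities of the numbers of diagonals of $\eta$ in the bottom row and in the leftmost column of tiles. The map $\partial$ is linear.

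Put $\Lambda=[1,n-1]^2$, and write $v$ also for the unit vector of a corner $v$. A path $\gamma$ of diagonals in $\Lambda$ from $u$ to $w$ then has $\partial\gamma=u+w$. We need two observations.

**(W1)** *Given the set of defects, the walls determine the state up to global reversal, and $(\partial\eta,\partial\eta')$ takes at most $16$ values.*

The walls and defects specify all colour changes. The colour changes an even number of times around an interior corner, so the defects determine all degree parities. Only the appended entries can vary.

**(W2)** *Every noncrossing pair with $\partial\eta=\partial\eta'=0$ comes from a defect-free state.*

A small loop around an interior corner crosses $\eta\cup\eta'$ an even number of times. On the torus, so do the loops along the bottom row and the leftmost column. Hence every closed curve in general position does, and the required two-colouring exists.

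## 3. The bottleneck

Let $n\ge32$, $r=\lfloor n/8\rfloor$ and $Q=[r+2,\,6r+2]^2$. Let $d$ denote distance in the maximum norm. Every point within distance $r+1$ of $Q$ lies in $\Lambda$.

Call a state *bad* if a path of walls in $\Lambda$ joins a corner $u\in Q$ to a corner $w$ with $d(u,w)=r$. Otherwise call it *good*. Let $B$ be the set of bad states.

**Lemma 3.** *The good states split into two classes, exchanged by global reversal, with no move from one class to the other.*

*Proof.* Cut $Q$ into five vertical strips of width $r$, and also into five horizontal ones. A *crossing* of a strip is a curve in it that joins the short sides, avoids the long sides, and touches triangles of $Q$ of only one colour.

In a good state, no path of walls in a strip joins its long sides. By planar duality, some curve joins the short sides while avoiding the walls and the long sides. This curve is a crossing unless a defect lies between two tiles of the strip.

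There are at most two defects, so at least three vertical and three horizontal strips have crossings. Every vertical crossing meets every horizontal one, so all crossings have the same colour. Classify good states by this colour, which global reversal changes.

A move alters at most two vertical strips. So some vertical crossing survives it, and a move between good states preserves the colour. ∎

## 4. Long walls are rare

In this section $\eta$ ranges over sets of black diagonals; everything applies equally to white ones. Take arbitrary weights $0\le y_e\le\max(a,b)<1$, give $\eta$ the weight $y^\eta=\prod_{e\in\eta}y_e$, and put
$$Z(s)=\sum_{\partial\eta=s}y^\eta .$$

**Lemma 4.** *For any $s$ and $t$, the sets $\eta$ with $\partial\eta=s$ that contain a subset $\gamma$ with $\partial\gamma=t$ have total weight at most $Z(t)$. In particular, taking $\gamma=\varnothing$, we have $Z(s)\le Z(0)$.*

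*Proof.* Let $\omega$ be a random set containing each $e$ independently with probability $y_e$. Since $y^\eta=\mathbb P(\eta\subseteq\omega)$, the total weight of a family of sets is the expected number of its members inside $\omega$.

If $\omega$ contains a set as in the statement, then both equations $\partial\eta=s$ and $\partial\eta=t$ have solutions $\eta\subseteq\omega$. By linearity they have equally many. Take expectations. ∎

The constant $1+\sqrt2$ comes from the following inequality. If $f_0,\dots,f_3$ are real and $f_4=-f_0$, then
$$\sum_{j=0}^3(f_j+f_{j+1})^2\le(1+\sqrt2)^2\sum_{j=0}^3(f_j-f_{j+1})^2. \tag{2}$$
Indeed, the two sums are $2(N+C)$ and $2(N-C)$, where
$$N=f_0^2+f_1^2+f_2^2+f_3^2,\qquad C=f_1(f_0+f_2)+f_3(f_2-f_0).$$
Cauchy–Schwarz gives $C^2\le2(f_1^2+f_3^2)(f_0^2+f_2^2)\le N^2/2$. Thus $N+C\le\frac{\sqrt2+1}{\sqrt2-1}(N-C)$, which is (2).

**Lemma 5.** *If $u\in Q$ and $w$ are black corners with $d(u,w)=r$, then $Z(u+w)\le 2n\rho^rZ(0)$.*

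*Proof.* Fix a white corner $q$ next to $u$. A *route* is a walk from $q$ along white diagonals in $\Lambda$. For a route $P$, put
$$\chi_P(\eta)=(-1)^{\#\{\text{steps of }P\text{ that cross }\eta\}} .$$
For a black corner $v$ with $d(u,v)\le r$ and a diagonal $e$ at $v$, define
$$A(v,e)=\Big|\sum_{\partial\eta=v+w,\ e\notin\eta}\chi_P(\eta)\,y^\eta\Big|,$$
where $P$ is any route ending at a white corner of the tile of $e$.

The choice of $P$ does not matter. A step across $e$ changes no sign, because $e\notin\eta$. Two routes $P,P'$ with the same end form a closed walk. Let $U$ be the set of black corners around which it winds an odd number of times. The walk crosses a black diagonal an odd number of times exactly when just one end of that diagonal is in $U$. So
$$\chi_P(\eta)\chi_{P'}(\eta)=(-1)^{\sum_{z\in U}\deg_\eta z},$$
and this sign is the same for all terms of the sum.

Now suppose $d(u,v)<r$, so that $v\ne w$. Take a route $P_0$ to a white corner next to $v$. Extend it step by step once around $v$, obtaining $P_1,\dots,P_4$. Let $e_j=vv_j$ be the diagonal crossed in passing from $P_j$ to $P_{j+1}$, and put
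$$f_j=\sum_{\partial\eta=v+w}\chi_{P_j}(\eta)\,y^\eta .$$
Every $\eta$ here has odd degree at $v$, so $f_4=-f_0$.

In $f_j+f_{j+1}$ only the terms with $e_j\notin\eta$ survive. In $f_j-f_{j+1}$ only those with $e_j\in\eta$ survive, and deleting $e_j$ changes $\partial\eta$ to $v_j+w$. Therefore
$$|f_j+f_{j+1}|=2A(v,e_j),\qquad |f_j-f_{j+1}|=2y_{e_j}A(v_j,e_j), \tag{3}$$
and (2) gives
$$\sum_{j=0}^3A(v,e_j)^2\le\rho^2\sum_{j=0}^3A(v_j,e_j)^2. \tag{4}$$

Let $E_k$ be the sum of $A(v,e)^2$ over all pairs $(v,e)$ with $d(u,v)\le k$. For $k<r$, summing (4) over these $v$ gives $E_k\le\rho^2E_{k+1}$, since no pair $(v_j,e_j)$ occurs twice. By Lemma 4, $A(v,e)\le Z(v+w)\le Z(0)$. The sum $E_r$ has at most $4(2r+1)^2\le n^2$ terms, so
$$E_0\le\rho^{2r}E_r\le\rho^{2r}n^2Z(0)^2 .$$

Finally, take $v=u$ and let $P_0$ be the empty route. Then
$$Z(u+w)=f_0=\tfrac12\sum_{j=0}^3(-1)^j(f_j+f_{j+1})\le\sum_{j=0}^3A(u,e_j)\le2\sqrt{E_0}.\qquad∎$$

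## 5. Proof of Theorem 1

Let $W(s,s')$ be the total weight $\sum x^\eta x^{\eta'}$ of the noncrossing pairs with $\partial\eta=s$ and $\partial\eta'=s'$. By (W2), the whole state space has weight at least $W(0,0)$.

Group the bad states by their set of defects, by $(s,s')=(\partial\eta,\partial\eta')$, and by the ends $u,w$ of a path that makes them bad. By (W1) there are $O(n^4\cdot n^2\cdot n)=O(n^7)$ groups. Fix one, and suppose that $u$ is black; the white case is the same.

For each $\eta'$, let $Z_{\eta'}$ be the function $Z$ of Section 4, with $y_e=0$ if $e$ crosses $\eta'$ and $y_e=x_e$ otherwise. By (W1) and Lemma 4, the weight of the group is at most
$$2\sum_{\partial\eta'=s'}x^{\eta'}Z_{\eta'}(u+w).$$
By Lemma 5, this is at most
$$4n\rho^r\sum_{\partial\eta'=s'}x^{\eta'}Z_{\eta'}(0)=4n\rho^r\,W(0,s')\le4n\rho^r\,W(0,0).$$
The last step is Lemma 4 for the white diagonals, applied with $\eta$ fixed. Summing over the groups gives
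$$\pi(B)=O(n^8\rho^{r}). \tag{5}$$

Let $S$ be one of the two classes of Lemma 3. Then $\pi(S)=(1-\pi(B))/2$, and every move out of $S$ lands in $B$. Now (1) and (5) prove the theorem. ∎

## 6. Proof of Theorem 2

Reflection in a horizontal line exchanges $a$ and $b$, so assume $a>b+c$. Let $\tau_0$ be the state with all arrows pointing up or right. In any state, mark the half-edges that disagree with $\tau_0$, and direct the marks up or right.

At each vertex as many marks enter as leave, so their total number is even, say $2k$. The same balance holds at the midpoint of each edge, except that a defect has exactly one marked half. A move changes $k$ by at most one.

A directed cycle must wind around the torus, so it needs at least $2n$ marks. Hence for $0<k<n$ the marks form a single directed path, running from one defect to the other through $k$ distinct vertices. There are $2n^2$ choices for its first half-edge. At each vertex it either goes straight, giving weight $b$, or turns, giving weight $c$. The states with this value of $k$ therefore have total weight at most $2n^2(b+c)^ka^{n^2-k}$.

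Apply (1) with $S=\{k<n-1\}$ and $B=\{k=n-1\}$. The set $S$ contains $\tau_0$, of weight $a^{n^2}$. Global reversal sends $k$ to $2n^2-k$, so $\pi(S)\le1/2$. The stated bound follows. ∎

## 7. Two complements

Neither is needed for Liu's theorems.

### A larger region

*The conclusion of Theorem 1 holds whenever $ac+bc+ab<c^2$, with $\rho<1$ the positive root of $c^2\rho^2=(a+b)c\rho+ab$.*

Scale to $c=1$. Put $m_0=m_2=a/\rho$ and $m_1=m_3=b/\rho$, so that $m_0+m_1+m_0m_1=1$. We replace (2) by
$$\sum_{j=0}^3m_j(f_j+f_{j+1})^2\le\sum_{j=0}^3m_j^{-1}(f_j-f_{j+1})^2. \tag{6}$$
To prove this, set $g_i=m_i^{-1}-m_i$, $C_0=f_0f_1+f_2f_3$ and $C_1=f_1f_2-f_3f_0$. The right side of (6) minus the left side equals
$$(g_0+g_1)N-2C_0\sqrt{g_0^2+4}-2C_1\sqrt{g_1^2+4}.$$
The relation between $m_0$ and $m_1$ gives $g_0g_1=4$, so $(g_0^2+4)+(g_1^2+4)=(g_0+g_1)^2$. Also $C_0^2+C_1^2=(f_0^2+f_2^2)(f_1^2+f_3^2)\le N^2/4$. By Cauchy–Schwarz the difference is nonnegative.

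Section 5 uses only weights $y_e\le x_e$. Start each turn around $v$ at a rising diagonal, so that $x_{e_j}=\rho m_j$. Then (3) and (6) give (4) with each term $A(\cdot,e)^2$ multiplied by $x_e$. Weight $E_k$ in the same way. Lemma 5 follows up to a constant depending on $a$ and $b$, and the rest of the proof is unchanged.

### Glauber dynamics on the torus

This chain is reducible for every $n\ge2$, since it cannot leave $\tau_0$. Its worst-case mixing time is therefore infinite for a trivial reason. For even $n$, *the bound of Theorem 1 also holds on the communicating class $K$ of the ground states.*

Reversing all faces centred at black corners exchanges the two ground states. So $K$ is closed under global reversal, and Lemma 3 applies within $K$. By (1) and (5), it suffices to show that $\pi(K)\to1$.

By (5) and a union bound over translations, with probability tending to one every path of walls has diameter less than $r$. In that case wall-free closed curves go around the torus both horizontally and vertically.

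Define a height on the corners that rises by one from the right of each arrow to its left. The ice rule makes it locally consistent. A wall-free curve visits triangles of only one colour, so the black ends of their bases are all one higher, or all one lower, than the white ends. Consecutive triangles share a corner, so the height takes only two values along the curve. Hence the height is single-valued on the torus.

Lowering a highest corner by two is a Glauber move. Repeating this until only two heights remain leads to a ground state, so the original state lies in $K$.
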